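\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Strichartz Estimates for Measure-Valued Potentials]{A Short Proof of Strichartz Estimates for Measure-Valued Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erdo\u{g}an, Goldberg and Green proved local decay and non-endpoint Strichartz estimates for $-\Delta+\mu$ in $\R^n$, $n\geq3$, where $\mu$ is a compactly supported measure of dimension greater than $n-1-\frac1{n-1}$. We give a short proof, starting from the same restriction theorem of Du and Zhang. Compactness, continuity and high energy decay of the free resolvent all follow from cutting its time integral at one small time. The argument also gives the endpoint Strichartz estimate.
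\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 3$, and call $(p,q)$ admissible if $2\leq p\leq\infty$ and $\frac2p+\frac nq=\frac n2$. For such pairs, solutions of the free Schr\"odinger equation obey the Strichartz inequalities
\begin{equation}\label{eq:free}
\|e^{it\Delta}f\|_{L^p_tL^q_x}\les\|f\|_{L^2(\R^n)},
\end{equation}
see \cite{St77,GiVe85} and, for $p=2$, \cite{KT}. Rodnianski and Schlag \cite{RoSc04} showed how to carry the cases $p>2$ over to $-\Delta+V$ by way of Kato's smoothing theory \cite{Ka66}. When the potential is a singular measure, Goldberg \cite{Go12} obtained dispersive bounds in $\R^3$, and Erdo\u{g}an, Goldberg and Green \cite{EGW} obtained Strichartz inequalities in all dimensions $n\geq3$. This note gives a simpler proof of the latter result.

Throughout, $\mu$ is a real signed measure with compact support. It has \emph{dimension} $\alpha\in(0,n]$ if $|\mu|(B(x,r))\les r^\alpha$ for every ball. We write
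\[
\nu=|\mu|,\qquad \mu=\sigma\nu\ \text{ with }\sigma=\pm1,\qquad X=L^2(\mu):=L^2(\R^n,d\nu).
\]
Let $H_0=-\Delta$, and let $H=-\Delta+\mu$ be defined by its quadratic form, as in Section~\ref{sec:compact}. As in \cite{EGW}, $P_{ac}$ is the projection onto the continuous subspace of $H$, and a \emph{resonance at zero} is a solution $u\in\dot H^1\setminus L^2$ of $u+(-\Delta)^{-1}\mu u=0$.

\begin{theorem}\label{thm:main}
Let $\mu$ have dimension $\alpha>n-1-\frac1{n-1}$. Assume that $H$ has no eigenvalue in $[0,\infty)$ and no resonance at zero. Then for all $f\in L^2(\R^n)$ and all admissible $(p,q)$,
\begin{align}
\|e^{it\Delta}f\|_{L^2_tL^2(\mu)}&\les\|f\|_2,\label{eq:decay0}\\
\|e^{itH}P_{ac}f\|_{L^2_tL^2(\mu)}&\les\|f\|_2,\label{eq:decay}\\
\|e^{itH}P_{ac}f\|_{L^p_tL^q_x}&\les\|f\|_2.\label{eq:Str}
\end{align}
\end{theorem}

The traces in \eqref{eq:decay0} and \eqref{eq:decay} are defined first for $f\in H^1$, and then for $f\in L^2$ by continuity. For $p>2$ this is Theorem~1.1 of \cite{EGW}. The endpoint $p=2$ follows from \cite{Go12} and \cite{KT} when $n=3$. For $n\geq4$ it is left open in \cite{EGW}, and we have not found it elsewhere.

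Theorem~\ref{thm:main} is deduced from resolvent bounds. Let $R_0(z)=(H_0-z)^{-1}$ and $R(z)=(H-z)^{-1}$. Let $J:\dot H^1\to X$ be the trace map, whose adjoint is $J^*g=g\nu$.

\begin{theorem}\label{thm:res}
Let $\mu$ have dimension $\alpha>n-1-\frac1{n-1}$.
\begin{enumerate}
\item[(a)] The operators $F(z)=JR_0(z)J^*$, $\Im z>0$, extend to a norm-continuous family of compact operators on $X$ for $\Im z\geq0$, and $\|F(z)\|\to0$ as $|z|\to\infty$.
\item[(b)] Under the spectral assumptions of Theorem~\ref{thm:main}, there is $\eps_0>0$ such that
\[
\sup_{\lambda\geq0,\ 0<\eps<\eps_0}\|JR(\lambda+i\eps)J^*\|_{X\to X}<\infty.
\]
\end{enumerate}
\end{theorem}

The main simplification is in part (a). We cut the integral $R_0(z)=i\int_0^\infty e^{itz}e^{it\Delta}\,dt$ at a small time $\tau$. The part $t>\tau$ is an absolutely convergent integral of Hilbert--Schmidt operators on $X$, so it has all the stated properties. The part $t<\tau$ is a multiplier with no singularity, and the restriction theorem shows that it is small, uniformly in $z$.

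This step replaces the separate low and high energy arguments of \cite{EGW}. In particular we do not need the Kato class and translation estimates used there for compactness, the weighted resolvent bounds of \cite{AgHo76}, derivatives of the restriction estimate, or principal value integrals. We also avoid the theorem of \cite{Go16} on the Helmholtz equation and the Christ--Kiselev lemma \cite{ChKi01}.

Besides \eqref{eq:free} and textbook operator theory, we quote one result: the restriction theorem of Du and Zhang \cite{DuZh19}. It is a deep theorem, which \cite{EGW} also quotes, and we do not reprove it. An input of this kind cannot be avoided, because \eqref{eq:decay0} itself implies the restriction bound with the threshold exponent; see Remark~\ref{rmk:necessary}.

The passage from resolvent bounds to local decay and then to \eqref{eq:Str} follows the plan of \cite{Ka66,RoSc04,EGW}. Reading off properties of the resolvent from the time decay of $e^{it\Delta}$ is also classical; see Kato \cite{Ka66}, Faris \cite{Fa71}, and Ginibre and Moulin \cite{GiMo74}. In those works the time integral converges absolutely down to $t=0$. That is not available here, and \eqref{eq:small} below takes its place. The argument in Section~\ref{sec:perturbed} is a form of Agmon's \cite{Ag75}. The dyadic decomposition in Section~\ref{sec:spacetime} is of the kind used in \cite{KT,Fo05}.

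Implicit constants may depend on $n$, $\mu$, $\alpha$ and $p$. The Fourier transform is unitary, and inner products are linear in the first variable.

\section{Self-adjointness and the free resolvent}\label{sec:compact}

From now on $\alpha>n-1-\frac1{n-1}$. In this section we prove Theorem~\ref{thm:res}(a) and the following proposition.

\begin{prop}\label{prop:sa}
The form $\|\nabla u\|_2^2+\int|Ju|^2\,d\mu$ on $H^1(\R^n)$ is closed and bounded below. The associated self-adjoint operator $H$ has essential spectrum $[0,\infty)$.
\end{prop}

We begin with the quoted theorem. It is stated for the paraboloid in \cite[Theorem~2.3]{DuZh19}; the version for the sphere is recorded in \cite[Section~4]{Sh21}. Put $\mathcal Eb(x)=\int_{S^{n-1}}e^{ix\cdot\omega}b(\omega)\,d\omega$.

\begin{theorem}[Du--Zhang]\label{thm:DZ}
Let $1\leq\alpha\leq n$. Suppose that $0\leq W\leq1$ and that $\int_{B(x,\rho)}W\leq\rho^\alpha$ for all $x\in\R^n$ and $\rho\geq1$. Then for all $\eta>0$ and $L\geq1$,
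\[
\int_{B(0,L)}|\mathcal Eb|^2\,W\,dx\leq C_{n,\alpha,\eta}\,L^{\frac\alpha n+\eta}\|b\|_{L^2(S^{n-1})}^2.
\]
\end{theorem}

We rescale this in the usual way. Choose a radial bump function $\phi\geq0$ supported in the unit ball, normalized so that $\int\phi(y)e^{-iy\cdot\omega}dy=1$ for $|\omega|=1$. Then $\mathcal Eb=\mathcal Eb*\phi$, so $|\mathcal Eb|^2\les|\mathcal Eb|^2*\phi$. For $r\geq1$ the weight $W(y)=r^\alpha\int\phi(rx-y)\,d\nu(x)$ is supported in $B(0,Cr)$, and a fixed multiple of it satisfies the hypotheses above. Hence
\[
\int|\mathcal Eb(rx)|^2\,d\nu(x)\les r^{-\alpha}\int|\mathcal Eb|^2\,W\,dy\les_\eta r^{-\frac{n-1}n\alpha+\eta}\|b\|_2^2.
\]
The assumption on $\alpha$ says exactly that $\frac{n-1}n\alpha>n-2$. By duality there is a $\delta\in(0,1)$ such that
\begin{equation}\label{eq:sphere}
r^{n-2}\int_{S^{n-1}}|\widehat{g\nu}(r\omega)|^2\,d\omega\les r^{-2\delta}\|g\|_X^2 .
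\end{equation}
This also holds for $0<r<1$, since $\|\widehat{g\nu}\|_\infty\les\|g\|_X$. The dimension of $\mu$ will not be used again. In polar coordinates, with $E=r^2$, \eqref{eq:sphere} gives
\begin{equation}\label{eq:polar}
\int_{\R^n}|m(|\xi|^2)|\,|\widehat{g\nu}(\xi)|^2\,d\xi\les\|g\|_X^2\int_0^\infty|m(E)|\,E^{-\delta}\,dE
\end{equation}
for every Borel function $m$.

\begin{lemma}\label{lem:trace}
Restriction of Schwartz functions extends to a bounded map $J:\dot H^1\to X$, and
\begin{equation}\label{eq:form}
\|Ju\|_X^2\les\kappa^{-\delta}\big(\|\nabla u\|_2^2+\kappa\|u\|_2^2\big),\qquad u\in H^1,\ \kappa>0.
\end{equation}
If $|m(E)|\leq2\min(\tau,|E-\lambda|^{-1})$ for some $\tau>0$ and $\lambda\in\R$, then, uniformly in $\lambda$,
\begin{equation}\label{eq:small}
\|Jm(H_0)J^*\|_{X\to X}\les\tau^\delta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:polar}, $\int(|\xi|^2+\kappa)^{-1}|\widehat{g\nu}|^2\,d\xi\les\kappa^{-\delta}\|g\|_X^2$, and \eqref{eq:form} is the dual statement. Take $\kappa=1$, and use on $|\xi|\leq1$ that $\widehat{g\nu}$ is bounded and $|\xi|^{-2}$ is integrable. This gives $\|g\nu\|_{\dot H^{-1}}\les\|g\|_X$, so $J$ is bounded on $\dot H^1$.

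By Parseval's identity, Cauchy--Schwarz and \eqref{eq:polar}, the norm in \eqref{eq:small} is at most a constant times
\[
\int_0^\infty\min(\tau,|E-\lambda|^{-1})\,E^{-\delta}\,dE\leq3\int_0^\infty\min(\tau,s^{-1})\,s^{-\delta}\,ds=\frac{3\tau^\delta}{\delta(1-\delta)}.
\]
For the inequality, replace both $E$ and $|E-\lambda|$ by the smaller of the two.
\end{proof}

If $u\in H^1$ is continuous, then $Ju$ is its pointwise restriction, as one sees by cutting off and mollifying.

\begin{proof}[Proof of Theorem~\ref{thm:res}(a)]
For $\Im z>0$ and $\tau>0$, write
\[
\frac1{E-z}=m(E)+i\int_\tau^\infty e^{itz}e^{-itE}\,dt,\qquad
m(E)=i\int_0^\tau e^{-it(E-z)}\,dt=\frac{1-e^{-i\tau(E-z)}}{E-z}.
\]
Let $K(t)$ be the integral operator on $X$ whose kernel is that of $e^{-itH_0}$, namely $(4\pi it)^{-n/2}e^{i|x-y|^2/4t}$. This kernel is continuous and of size $O(t^{-n/2})$, which is integrable on $[\tau,\infty)$. Therefore
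\[
F(z)=Jm(H_0)J^*+F_\tau(z),\qquad F_\tau(z)=i\int_\tau^\infty e^{itz}K(t)\,dt.
\]
Since $\nu$ is finite, $K(t)$ has Hilbert--Schmidt norm $O(t^{-n/2})$. Thus $F_\tau$ is compact and norm-continuous on $\Im z\geq0$. It tends to zero there as $|z|\to\infty$, by the Riemann--Lebesgue lemma: approximate $K$ in $L^1$ by step functions, for which the integral is $O(|z|^{-1})$.

The two formulas for $m$ show that $|m(E)|\leq\min(\tau,2|E-\Re z|^{-1})$. By \eqref{eq:small},
\[
\sup_{\Im z>0}\|F(z)-F_\tau(z)\|\les\tau^\delta.
\]
As $\tau\to0$, the functions $F_\tau$ are therefore uniformly Cauchy on the open half-plane, and by continuity on the closed one. Their limit extends $F$ and inherits compactness, continuity and decay.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sa}]
The first claim follows from \eqref{eq:form} with $\kappa$ large, by the KLMN theorem \cite[Theorem~X.17]{ReSi}. The operator $H$ is the restriction of $H_0+J^*\sigma J:H^1\to H^{-1}$ to those functions whose image lies in $L^2$. Since its form domain is $H^1$, the resolvent $R(z)$ maps $H^{-1}$ to $H^1$, and
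\begin{equation}\label{eq:identity}
R_0(z)-R(z)=R_0(z)J^*\sigma JR(z),\qquad \Im z>0.
\end{equation}
The operator $B=R_0(i)J^*:X\to L^2$ is compact, because $B^*B=\frac1{2i}(F(i)-F(i)^*)$ is. Hence $R_0(i)-R(i)$ is compact on $L^2$. By Weyl's theorem \cite[Theorem~XIII.14]{ReSi}, $H$ and $H_0$ have the same essential spectrum.
\end{proof}

\section{Perturbed resolvent estimates}\label{sec:perturbed}

The spectral assumptions enter only through the next lemma.

\begin{lemma}\label{lem:invert}
Under the assumptions of Theorem~\ref{thm:main}, $1+F(\lambda)\sigma$ is invertible on $X$ for every $\lambda\geq0$.
\end{lemma}

\begin{proof}
By the Fredholm alternative it is enough to prove injectivity. Suppose that $\psi=-F(\lambda)\sigma\psi$. Let $h$ be the Fourier transform of $J^*\sigma\psi=\psi\mu$. It is smooth because $\mu$ has compact support, and $h/|\xi|\in L^2$ by Lemma~\ref{lem:trace}. Set
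\[
\hat u(\xi)=-\frac{h(\xi)}{|\xi|^2-\lambda}.
\]
If $\lambda=0$, then $u\in\dot H^1$. If $\lambda>0$, we claim that $u\in H^1$. Indeed, $\la F(\lambda)\sigma\psi,\sigma\psi\ra=-\int|\psi|^2\,d\mu$ is real, so
\begin{align*}
0=\lim_{\eps\to0^+}\Im\la F(\lambda+i\eps)\sigma\psi,\sigma\psi\ra
&=\lim_{\eps\to0^+}\int_{\R^n}\frac{\eps\,|h(\xi)|^2}{(|\xi|^2-\lambda)^2+\eps^2}\,d\xi\\
&=\frac\pi2\lambda^{\frac{n-2}2}\int_{S^{n-1}}|h(\sqrt\lambda\,\omega)|^2\,d\omega.
\end{align*}
The last step holds because, in the variable $E=|\xi|^2$, we have the Poisson integral of a continuous function which is bounded by \eqref{eq:sphere}. Thus the smooth function $h$ vanishes on the sphere $|\xi|^2=\lambda$, and so $\hat u$ is locally bounded. For large $\xi$ we have $|\xi||\hat u|\les|h|/|\xi|$, which proves the claim.

In both cases $u_\eps=-R_0(\lambda+i\eps)J^*\sigma\psi$ satisfies $|\hat u_\eps|\leq|\hat u|$, so $u_\eps\to u$ in $\dot H^1$ by dominated convergence. It follows that $Ju=-F(\lambda)\sigma\psi=\psi$, and hence
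\[
(H_0-\lambda)u+J^*\sigma Ju=0.
\]
If $u\notin L^2$, then $\lambda=0$ and $u$ is a resonance, which is excluded. So $u\in H^1$ and $Hu=\lambda u$. Since $\lambda$ is not an eigenvalue, $u=0$, and $\psi=Ju=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}(b)]
The inverse $(1+F(\lambda)\sigma)^{-1}$ is continuous on $[0,\infty)$ and tends to $1$ at infinity, so it is bounded. By part (a), $F$ is bounded and uniformly continuous. A Neumann series then bounds $(1+F(\lambda+i\eps)\sigma)^{-1}$ uniformly for $\lambda\geq0$ and small $\eps>0$. Finally, \eqref{eq:identity} gives $JR(z)J^*=(1+F(z)\sigma)^{-1}F(z)$.
\end{proof}

\section{Space-time estimates}\label{sec:spacetime}

Let $P=\one_{[0,\infty)}(H)$. The next lemma is Kato's smoothing argument \cite{Ka66}. We include the proof because $J$ need not be closable on $L^2$.

\begin{lemma}\label{lem:Kato}
For $f\in H^1$ and $\eps>0$,
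\[
\int_\R e^{-2\eps|t|}\|Je^{-itH}Pf\|_X^2\,dt\leq2M\|f\|_2^2,\qquad M=\sup_{\lambda\geq0}\|JR(\lambda+i\eps)J^*\|.
\]
The same holds with $H_0$, $R_0$, $1$ in place of $H$, $R$, $P$.
\end{lemma}

\begin{proof}
Let
\[
a_\lambda(E)=\int_\R e^{it(\lambda-E)-\eps|t|}\,dt=\frac{2\eps}{(E-\lambda)^2+\eps^2}=2\Im\frac1{E-\lambda-i\eps}.
\]
With $\lambda_+=\max(\lambda,0)$ we have $0\leq\one_{[0,\infty)}a_\lambda\leq a_{\lambda_+}$. Hence, for every real $\lambda$,
\[
\|Ja_\lambda(H)^{1/2}P\|_{L^2\to X}^2=\|Ja_\lambda(H)PJ^*\|\leq\|Ja_{\lambda_+}(H)J^*\|\leq2M.
\]
The function $t\mapsto Je^{-itH}Pf$ is bounded and continuous, since $f$ is in the form domain. By Plancherel's theorem in $t$, the integral in the lemma equals
\[
\frac1{2\pi}\int_\R\|Ja_\lambda(H)Pf\|_X^2\,d\lambda\leq\frac{2M}{2\pi}\int_\R\la a_\lambda(H)f,f\ra\,d\lambda=2M\|f\|_2^2.
\]
The proof for $H_0$ is identical.
\end{proof}

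Theorem~\ref{thm:res}(a) and \eqref{eq:small} with $\tau=1/\eps$ show that $\|F(\lambda+i\eps)\|\les\min(1,\eps^{-\delta})$. Given a bounded interval $I$, apply Lemma~\ref{lem:Kato} with $\eps=1/|I|$ and translate in time. The result is
\begin{equation}\label{eq:interval}
\|Je^{-itH_0}f\|_{L^2(I;X)}\les\min(1,|I|^{\delta/2})\,\|f\|_2 .
\end{equation}

It remains to estimate the Duhamel term. For $p>2$ the Christ--Kiselev lemma could be used, as in \cite{RoSc04,EGW}. The gain on short intervals in \eqref{eq:interval} allows a direct argument, which includes $p=2$.

\begin{lemma}\label{lem:Duhamel}
Let $(p,q)$ be admissible with $p<\infty$, and let $g\in L^2(\R;X)$ vanish for $t<0$. Then
\[
\Big\|\int_{-\infty}^te^{-i(t-s)H_0}J^*g(s)\,ds\Big\|_{L^p_tL^q_x}\les\|g\|_{L^2(\R;X)}.
\]
\end{lemma}

\begin{proof}
For a bounded interval $I$ put $g_I=\|g\|_{L^2(I;X)}$ and $v_I(t)=\int_Ie^{-i(t-s)H_0}J^*g(s)\,ds$, the integral being taken in $H^{-1}$. Then $v_I$ is a free solution, and the dual of \eqref{eq:interval} gives
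\begin{equation}\label{eq:dual}
\|v_I(t)\|_2\les\min(1,|I|^{\delta/2})\,g_I .
\end{equation}
Let $Q$ be an interval of length $T$, with $|I|\leq2T$ and $\operatorname{dist}(I,Q)\geq T$. We claim that
\begin{equation}\label{eq:block}
\|v_I\|_{L^p(Q;L^q)}\les c(T)\,g_I,\qquad c(T)=\min\big(T^{\frac\delta2},T^{-\frac{n-2}{np}}\big).
\end{equation}
The first bound follows from \eqref{eq:free} and \eqref{eq:dual}. For the second, the size of the free kernel and Cauchy--Schwarz give $\|v_I(t)\|_\infty\les T^{-(n-1)/2}g_I$ for $t\in Q$. Combine this with $\|v_I(t)\|_2\les g_I$ by H\"older's inequality. Since $1-\frac2q=\frac4{np}$, the resulting power of $T$ is $\frac1p-\frac{n-1}2\cdot\frac4{np}=-\frac{n-2}{np}$, as claimed.

For $k\in\Z$ let $t_k=2^k(\lfloor2^{-k}t\rfloor-1)$. Then $2^k\leq t-t_k<2^{k+1}$, so the intervals $[t_{k+1},t_k)$ partition $(-\infty,t)$. When $t$ ranges over a dyadic interval $Q=[jT,(j+1)T)$ with $T=2^k$, the interval $[t_{k+1},t_k)$ is a fixed interval $I_Q\subset[(j-3)T,(j-1)T)$. The integral in the lemma is therefore
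\[
\sum_{k\in\Z}\ \sum_{|Q|=2^k}\one_Q(t)\,v_{I_Q}(t),
\]
with convergence in $H^{-1}$ for each $t$. For fixed $k$ the intervals $Q$ are disjoint, and each point lies in at most two of the $I_Q$. By \eqref{eq:block} and $p\geq2$, the $L^p_tL^q_x$ norm of the inner sum is
\[
\les c(2^k)\Big(\sum_{|Q|=2^k}g_{I_Q}^{\,p}\Big)^{1/p}\les c(2^k)\|g\|_{L^2(\R;X)}.
\]
Since $\sum_kc(2^k)<\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:sa}, the negative spectrum of $H$ consists of isolated eigenvalues, so $P_{ac}=PP_{ac}$. It is therefore enough to prove the estimates with $P$ in place of $P_{ac}$. We may also replace $e^{itH}$ by $e^{-itH}$ and, by density, assume that $f\in H^1$.

Letting $I$ increase to $\R$ in \eqref{eq:interval} gives \eqref{eq:decay0}. Letting $\eps\to0$ in Lemma~\ref{lem:Kato} and using Theorem~\ref{thm:res}(b) gives \eqref{eq:decay}.

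For $p=\infty$, \eqref{eq:Str} is conservation of the $L^2$ norm. Let $p<\infty$. The function $u(t)=e^{-itH}Pf$ belongs to $C(\R;H^1)\cap C^1(\R;H^{-1})$ and solves $i\partial_tu=H_0u+J^*\sigma Ju$. Thus
\[
u(t)=e^{-itH_0}Pf-i\int_0^te^{-i(t-s)H_0}J^*\sigma Ju(s)\,ds.
\]
On $t>0$, bound the first term by \eqref{eq:free}. Bound the second by Lemma~\ref{lem:Duhamel} with $g=\one_{[0,\infty)}\sigma Ju$, whose norm is controlled by \eqref{eq:decay}. Negative times follow by complex conjugation, which commutes with $H$ and $P$.
\end{proof}

\begin{rmk}\label{rmk:necessary}
The proof applies to any finite signed measure of compact support that satisfies \eqref{eq:sphere} for some $\delta\in(0,1)$. Conversely, \eqref{eq:decay0} implies \eqref{eq:sphere} with $\delta=0$. To see this, apply the dual of \eqref{eq:decay0} to $\hat m(t)g(x)$, with $m\in C_c^\infty(\R)$ and $g\in X$. This gives
\[
\int_{\R^n}|m(|\xi|^2)|^2\,|\widehat{g\nu}(\xi)|^2\,d\xi\les\|m\|_{L^2(\R)}^2\|g\|_X^2.
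\]
Now let $|m|^2$ run through an approximate identity at $r^2$. So any proof of Theorem~\ref{thm:main} shows that the spherical means of $|\widehat{g\nu}|^2$ are $O(r^{-(n-2)}\|g\|_X^2)$ for all $\alpha>n-1-\frac1{n-1}$. The exponent $n-2$ is the value of the Du--Zhang exponent $\frac{n-1}n\alpha$ at that threshold.
\end{rmk}

\end{document}
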